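# A short proof of the Hou–Shi vorticity growth estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Shi bounded the maximum vorticity of a 3D Euler flow by computing the evolution of the mean of $|\omega|$ over a vortex line segment. We average $1/|\omega|$ instead. The measure $ds/|\omega|$ is carried by the flow, so their evolution lemma is not needed, and the estimate follows by differentiating the length of the segment. The proof is self-contained and gives smaller constants. Hou and Shi assume "without loss of generality" that the length decreases. We also treat arbitrary lengths, and show by an example that their assumption cannot simply be deleted.

## 1. Known results and what is new

### Setting

Let $u$ be a smooth solution of the 3D incompressible Euler equations for $T_0\le t<T$, with vorticity $\omega$. Our estimates use only

$$\partial_t\omega+(u\cdot\nabla)\omega=(\omega\cdot\nabla)u,\qquad \nabla\cdot\omega=0. \tag{1}$$

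Where $\omega\ne0$, put $\xi=\omega/|\omega|$ and $\tau=\nabla\cdot\xi$. Write $(\xi\cdot\nabla)\xi=\kappa n$, where $\kappa\ge0$ is the curvature and $n$ is a unit normal.

Let $L^t=\{x(s,t):0\le s\le L(t)\}$ be segments of one vortex line carried by the flow. Here $s$ is arclength in the direction $\xi$. (For the opposite orientation, replace $\omega$ by $-\omega$ in (1).) The endpoints may slide along the line. As in [HS], they move differentiably; local absolute continuity is enough. Set

$$\Omega=\|\omega\|_{L^\infty},\qquad \Omega_L=\max_{L^t}|\omega|,\qquad Q=\frac1L\int_{L^t}|\omega|\,ds,$$

$$V=\max_{L^t}|u\cdot\xi|,\qquad U=\max_{L^t}|u\cdot n|.$$

The hypotheses of Hou and Shi are that, for constants $c_0\in(0,1]$ and $C_0,C_l>0$ and all $t\in[T_0,T)$:

- **(H1)** $|\omega(x(L(t),t),t)|=\Omega_L(t)\ge c_0\Omega(t)$.
- **(H2)** $\int_{L^t}\kappa\,ds\le C_0$ and $\int_{L^t}|\tau|\,ds\le C_0$.
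- **(H3)** $\left|\frac{d}{dt}x(0,t)\cdot\xi(x(0,t),t)\right|\le C_lV(t)$.

### Previous results

The main theorem of Hou and Shi [HS, Theorem 2.1] is the estimate

$$\Omega(t)\le\frac{Q(T_0)}{c_0}\exp\left(C_0+\int_{T_0}^t\frac{C_VV+C_UU}{L}\,dt'\right), \tag{HS}$$

where

$$C_1=e^{C_0},\qquad C_U=C_0(2C_1-1),\qquad C_V=2C_0C_1+(C_1-1)(C_l+1)+2C_1.$$

The first line of their proof assumes that $L'\le0$, and the proof uses this.

The estimate extends two earlier results. Córdoba and Fefferman [CF] showed that a regular tube cannot collapse when $\|u\|_{L^\infty}$ is integrable in time. Deng, Hou and Yu [DHY] proved a non-blowup criterion for *nested* segments, each contained in the flow image of the earlier ones.

The only proof of (HS) that I know is the original one. It rests on a six-term formula for $Q'$ [HS, Lemma 2.1]. That formula is derived from two lemmas of [DHY], the evolution equation for $|\omega|$, separate differentiations of $\int|\omega|\,ds$ and of $L$, and an integration by parts with weight $|\omega|$.

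### Results

Put

$$E=2V+C_0U,\qquad F=(C_1-1)(C_l+1)V.$$

Comparing coefficients gives

$$E+F\le C_1E+F\le C_VV+C_UU. \tag{2}$$

**Theorem 1.** *Assume (H1)–(H3), and write $(L')_+=\max(L',0)$. Then for $T_0\le t<T$,*

$$\Omega(t)\le\frac{Q(T_0)}{c_0}\exp\left(C_0+\int_{T_0}^t\frac{E+F+(1-C_1^{-1})(L')_+}{L}\,dt'\right).$$

When $L'\le0$, this is the Hou–Shi theorem with $C_U$ lowered to $C_0$ and $C_V$ lowered to $2+(C_1-1)(C_l+1)$. Since $2-C_1^{-1}\le C_1$, Theorem 1 and (2) also give (HS) under the weaker condition $L'\le E$.

Section 2 contains the whole proof. The later sections are not needed for it. They settle the status of the assumption $L'\le0$:

- For arbitrary $L$, (HS) holds with $L$ replaced in the denominator by its running minimum (Theorem 2).
- For arbitrary $L$ and with no modification, (HS) is false, even for Euler flows with $C_c^\infty$ data (Proposition 4). So the statement in [HS] must be read with a restriction on $L$, such as the one made in its proof.

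### The idea and its sources

The new step is to replace $Q$ by the mean of $1/|\omega|$. The integral $\int ds/|\omega|$ is the volume of a thin vortex tube per unit flux, known in plasma physics as the specific volume $\int dl/B$. It changes only through the ends of the segment. Our argument is thus a one-line analogue of the volume balance in [CF], with a single vortex line in place of a tube.

Formula (3) below is Cauchy's. The comparison (4) and the formula for the stretching rate $S$ appear in [DHY]. All three are proved here. Pairing the sign of $L'$ with the endpoint condition in (H1) is the idea of Hou and Shi.

## 2. Proof of Theorem 1

Parametrize the vortex line at time $T_0$ as an integral curve $\gamma(\sigma,T_0)$ of $\omega$, and move it with the fluid: $\gamma_t=u(\gamma,t)$. By (1), both $\gamma_\sigma$ and $\omega(\gamma,t)$ solve the linear equation $\dot Z=(Z\cdot\nabla)u$. They agree at $T_0$, so at all times

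$$\gamma_\sigma=\omega(\gamma,t),\qquad ds=w\,d\sigma,\quad\text{where } w=|\omega(\gamma,t)|. \tag{3}$$

Let $L^t$ correspond to $a(t)\le\sigma\le b(t)$, and let $w_a,w_b$ be the values of $w$ at its ends. The mean of $1/|\omega|$ over $L^t$ is

$$M=\frac1L\int_{L^t}\frac{ds}{w}=\frac{b-a}{L}.$$

The equation $\nabla\cdot(|\omega|\xi)=0$ says that $\partial_s\log w=-\tau$. Hence (H2) gives

$$\frac1{\Omega_L}\le\frac1w\le\frac{C_1}{\Omega_L}\ \text{ on }L^t,\qquad\text{and so}\qquad \frac1{\Omega_L}\le M\le\frac{C_1}{\Omega_L}. \tag{4}$$

Now differentiate $L=\int_a^b|\gamma_\sigma|\,d\sigma$. Since $\partial_t|\gamma_\sigma|=\xi\cdot\partial_\sigma u$,

$$L'=S+w_bb'-p,\qquad\text{where}\quad S=\int_{L^t}\xi\cdot\partial_su\,ds,\quad p=w_aa'. \tag{5}$$

By (H2), and by (H3) applied to $x(0,t)=\gamma(a(t),t)$,

$$S=\big[u\cdot\xi\big]_{0}^{L}-\int_{L^t}\kappa\,u\cdot n\,ds\le E,\qquad |p|=\left|\left(\tfrac{d}{dt}x(0,t)-u\right)\cdot\xi\right|\le(C_l+1)V. \tag{6}$$

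From $LM=b-a$ we have $-LM'=ML'-b'+a'$. Substituting $a'$ and $b'$ from (5) gives

$$-LM'=\Big(M-\frac1{w_b}\Big)L'+\frac1{w_b}\,S+\Big(\frac1{w_a}-\frac1{w_b}\Big)p. \tag{7}$$

By (H1), $w_b=\Omega_L$. So by (4) the coefficients of $L'$, $S$ and $p$ are nonnegative, and are at most $(1-C_1^{-1})M$, $M$ and $(C_1-1)M$ respectively. With (6), this yields

$$\frac{d}{dt}\log\frac1M\le\frac{(1-C_1^{-1})(L')_++E+F}{L}.$$

Integrate from $T_0$ to $t$. We have $c_0\Omega(t)\le\Omega_L(t)\le C_1/M(t)$ by (H1) and (4). We also have $1/M(T_0)\le Q(T_0)$, because a harmonic mean is at most the arithmetic mean. The theorem follows. ∎

**Remark.** For nested segments, $a'\ge0\ge b'$, so (5) and (6) give $L'\le E$. Thus (HS) holds for all nested families satisfying (H1)–(H3), whether or not their length decreases.

## 3. Arbitrary lengths

**Theorem 2.** *Assume (H1)–(H3), and let $\ell(t)=\min_{[T_0,t]}L$. Then*

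$$\Omega(t)\le\frac{Q(T_0)}{c_0}\exp\left(C_0+\int_{T_0}^t\frac{C_1E+F}{\ell}\,dt'\right).$$

*In particular, by (2), (HS) always holds with $\ell$ in place of $L$.*

**Proof.** The function $\ell$ is nonincreasing and locally absolutely continuous, since $0\le\ell(t_1)-\ell(t_2)\le\int_{t_1}^{t_2}|L'|$ for $t_1<t_2$. Define $b$, $M$ and $S$ using the subsegment $0\le s\le\ell(t)$, but keep $\Omega_L$, $U$ and $V$ from the full segment. The new $b$ is locally absolutely continuous by the implicit function theorem. Then (4)–(7) hold, with $\ell$ in place of $L$, for almost every $t$.

The first term on the right of (7) is nonpositive. Indeed, where $\ell<L$, the function $\ell$ is locally constant. Where $\ell=L$, we have $1/w_b=1/\Omega_L\le M$ and $\ell'\le0$.

For the other two terms, (4) gives $1/w_b\le C_1M$ and $|1/w_a-1/w_b|\le(C_1-1)M$. Hence $-\ell M'\le(C_1E+F)M$. Since $\ell(T_0)=L(T_0)$, we conclude as before. ∎

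A nonincreasing lower bound for $L$, such as $L_0$ or $C_L(T-t)^\beta$ with $\beta\ge0$, is also a lower bound for $\ell$. So the applications that [HS] derives from such bounds need no monotonicity of $L$. Their double exponential estimate also follows.

**Corollary 3.** *If in addition $|u|\le C_u\log\Omega$ on $L^t$, then*

$$\log\Omega(t)\le\log\Big(\frac{C_1Q(T_0)}{c_0}\Big)\exp\left(\int_{T_0}^t\frac{C_uC_V}{\ell}\,dt'\right).$$

**Proof.** The coefficients of $V$ and $U$ in $C_1E+F$ sum to at most $C_V$. So $C_1E+F\le C_uC_V\log\Omega$. Take logarithms in Theorem 2 and apply Gronwall's inequality. ∎

For $L'\le0$ this is [HS, Theorem 2.2]. In the surface quasi-geostrophic model, $\omega=\nabla^\perp\theta$ satisfies (1) in the plane. Theorems 1 and 2 and Corollary 3 therefore hold for that model with the same proofs.

## 4. Some restriction on $L$ is necessary in (HS)

**Proposition 4.** *There are a smooth Euler flow on $\mathbb R^3$ with $C_c^\infty$ initial velocity and a smooth family of segments of increasing length for which (H1)–(H3) hold and (HS), with its stated constants, fails.*

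We use standard local well-posedness ([K]; [MB, Chapter 3]): divergence-free data in a bounded subset of $H^6(\mathbb R^3)$ have unique Euler solutions on a common time interval. These solutions are uniformly bounded in $H^6$, and are smooth if the data lie in $C_c^\infty$. By the equation and Sobolev embedding, their space-time derivatives of order at most four are uniformly bounded.

**Proof.** Take $T_0=0$ and $T=\varepsilon$, with $\varepsilon$ small. All error terms refer to $\varepsilon\to0$ and are uniform for $0\le t\le\varepsilon$.

Write points as $y=(y_1,y_2,z)$. Call a vector field *symmetric* if it is invariant under rotation by $\pi$ about the $z$-axis. To *cut off* a divergence-free field means to multiply a vector potential by a cutoff function and take the curl.

The initial velocity will be $A_\varepsilon+B$. The field $A_\varepsilon$ carries the segments, and the distant field $B$ determines $\Omega$.

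**Step 1: the data.** Let $v=z^3-z$ and $g=1+7\varepsilon z$. The field

$$\Big(-\tfrac12y_1v'-\tfrac12y_2g,\ \ -\tfrac12y_2v'+\tfrac12y_1g,\ \ v\Big)$$

is symmetric and divergence-free. On the axis it equals $ve_3$ and its curl equals $ge_3$. Cut it off and average with its rotated copy. This gives symmetric divergence-free fields $A_\varepsilon$, affine in $\varepsilon$, unchanged in $|y|\le3$ and supported in $|y|<4$.

To build $B$, start with any nonzero divergence-free $C_c^\infty$ field. Let the modulus of its curl be maximal at $y_*$, and let $e$ be the direction of the curl there. After changing the sign of the field if necessary, its stretching rate $e\cdot(e\cdot\nabla)B(y_*)$ is nonnegative.

Add a small positive multiple of the irrotational, divergence-free field $3(e\cdot y)e-y$, cut off outside a ball containing the support. The curl is still maximal at $y_*$, and the stretching rate is now positive. Multiply by a large constant, so that

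$$e\cdot(e\cdot\nabla)B(y_*)\ge27,\qquad \|\operatorname{curl}B\|_\infty>1+\sup_{0\le\varepsilon\le1}\|\operatorname{curl}A_\varepsilon\|_\infty.$$

Finally, translate the support (and $y_*$) into $\{y_1>4\}$ and add the rotated copy. The result is $B$; it does not depend on $\varepsilon$. Let $u$ be the Euler flow with data $u_0=A_\varepsilon+B$.

**Step 2: the global maximum.** Along particle paths, $\omega=\omega_0+t(\omega_0\cdot\nabla)u_0+O(\varepsilon^2)$. The supports of $A_\varepsilon$ and $B$ are disjoint, and $B$ has the larger vorticity. So

$$\Omega(t)=N(t)+O(\varepsilon^2),\qquad N(t)=\|\zeta+t(\zeta\cdot\nabla)B\|_\infty,\quad \zeta=\operatorname{curl}B.$$

The function $N$ is convex and independent of $\varepsilon$, so it has a right derivative at $0$. Taking the $e$-component at $y_*$ shows that $N(t)\ge(1+27t)N(0)$. Thus, for a fixed $\lambda\ge27$,

$$\log\Omega(t)=\log N(0)+\lambda t+o(\varepsilon). \tag{8}$$

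**Step 3: the segments.** By uniqueness, $u$ stays symmetric. On the axis, $u$ and $\omega=we_3$ are therefore parallel to the axis. The interval $|z|<2$ of the axis is initially a vortex line, and its flow image contains $[-1,1]$ for $t\le\varepsilon$.

By (1), $w_t(z,0)=gv'-vg'$. Taylor's formula gives

$$w(z,t)=1+7\varepsilon z+t(3z^2-1)+O(\varepsilon^2)\quad\text{in }C^1([-1,1]). \tag{9}$$

In particular $w>0$ and $w_z\ge\varepsilon-O(\varepsilon^2)>0$ on $[-1,1]$.

Let $L^t$ be the interval $-1\le z\le h(t/\varepsilon)$ of the axis, where $h(r)=-0.9+1.9r$. Its length grows linearly from $0.1$ to $2$. We check the hypotheses.

- (H1) holds with $c_0=\min_{[0,\varepsilon]}\Omega_L/\Omega$, because $w$ increases in $z$.
- (H2) holds with $C_0=14.1\varepsilon$, because $\kappa=0$ and $\int_{L^t}|\tau|\,ds\le\log\frac{w(1,t)}{w(-1,t)}=14\varepsilon+O(\varepsilon^2)$.
- (H3) holds with $C_l=1$, because $x(0,t)$ is fixed.

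**Step 4: failure of (HS).** We have $U=0$, $V\le\frac{2}{3\sqrt3}+O(\varepsilon)$ and $C_V=2+O(\varepsilon)$. So $C_VV\le0.8$ for small $\varepsilon$. Also

$$Q(0)=1-6.65\varepsilon,\qquad\int_0^\varepsilon\frac{dt}{L}=\frac{\log20}{1.9}\,\varepsilon<1.6\varepsilon.$$

If (HS) held on $[0,\varepsilon)$, continuity would give

$$\log\big(c_0\Omega(\varepsilon)\big)\le(-6.65+14.1+1.28)\varepsilon=8.73\varepsilon. \tag{10}$$

On the other hand, (9) gives, for $0\le r\le1$,

$$\log\Omega_L(\varepsilon r)=\varepsilon P(r)+O(\varepsilon^2),\qquad P(r)=7h(r)+r\big(3h(r)^2-1\big).$$

Here $P(1)=9$ and $P'\le1.9\cdot13+2<27\le\lambda$. So $P(r)-\lambda r$ is smallest at $r=1$. By (8) and the definition of $c_0$,

$$\log c_0=-\log N(0)+(9-\lambda)\varepsilon+o(\varepsilon).$$

Using (8) again, $\log(c_0\Omega(\varepsilon))=9\varepsilon+o(\varepsilon)$. This contradicts (10) for small $\varepsilon$. ∎
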